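# EQUILIBRIUM CRYSTALS IN CONVEX POTENTIALS OF REVOLUTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study crystals in $\mathbb R^3$ subject to a convex external potential, when the surface tension and the potential are invariant under rotations about a common axis. For smooth elliptic surface tensions we prove that every connected equilibrium is convex, with no assumption on its volume, topology or stability. If the potential is also smooth and coercive, with positive definite Hessian, there is exactly one equilibrium of each volume. This answers Almgren's convexity question in the axisymmetric three-dimensional case. We also obtain convex minimizers of every volume for crystalline surface tensions and for convex containers.

## 1. INTRODUCTION

Consider the free energy

$$\mathcal E(E)=\int_{\partial^*E}\phi(\nu_E)\,d\mathcal H^2+\int_E g(x)\,dx \tag{1.1}$$

of a set $E\subset\mathbb R^3$ of finite perimeter. The surface tension $\phi$ is convex, positively one-homogeneous and positive away from the origin, and the potential $g$ is convex. When $\phi$ is smooth, regular critical points of $\mathcal E$ under a volume constraint satisfy

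$$\kappa_\phi+g=\mu\qquad\text{on }\partial E,\tag{1.2}$$

where $\kappa_\phi=\operatorname{div}_{\partial E}D\phi(\nu_E)$ and $\mu$ is a constant. We call *equilibrium* any nonempty bounded open set with $C^2$ boundary that satisfies (1.2).

A question of Almgren (see [14]) asks whether the minimizers of $\mathcal E$ of given volume are convex. In the plane it was answered by McCann [14] and De Philippis and Goldman [9], after work of Avron, Taylor and Zia [4]. In higher dimensions, under regularity assumptions on the data, minimizers are known to be connected [9], and to be convex when the volume is small [10] or large [8, 6]. Indrei and Karakhanyan [12] studied the three-dimensional problem under additional conditions on the data. The general question is recorded as open in [6].

We are interested in the case in which, writing $x=(x',z)$ and $r=|x'|$,

$$\phi\text{ and }g\text{ depend only on }(r,z).\tag{1.3}$$

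The closest earlier result is due to Baer [5], who treated symmetric surface tensions for a crystal resting on a horizontal plane under uniform gravity. Here $g$ is an arbitrary convex function satisfying (1.3). It may couple $r$ and $z$ in any way, as happens for a crystal under gravity in a bowl or in a funnel.

We also consider the stronger question of whether all equilibria are convex. For $g=0$ this is Alexandrov's theorem [1], or its anisotropic version [11]. For drops under gravity, Wente [15] proved rotational symmetry. Symmetry alone does not exclude necks or terraces in the meridian curve, and for a general equilibrium there is no stability inequality with which to rule them out.

Except in Theorem 5.2, we will assume that $g$ is finite and that

$$\phi\in C^\infty(\mathbb R^3\setminus\{0\}),\qquad D^2\phi(\nu)>0\ \text{ on }\nu^\perp.\tag{1.4}$$

Our proofs use both (1.3) and the dimension. They do not settle Almgren's question without symmetry.

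Plan of the paper: in Section 2 we reduce (1.2) to an ordinary differential equation and describe the inflection points of its solutions.

In Section 3 we prove that, when $D^2g>0$, every convex equilibrium is strictly stable under axisymmetric volume-preserving variations (Proposition 3.1). The proof combines a transport argument with a universal lower bound for the mean of $\mu-g$ on horizontal sections.

In Section 4 we study solutions issuing from the axis. By raising the starting point of a nonconvex solution we produce a convex equilibrium whose existence contradicts Section 3.

Section 5 contains our main results. Theorem 5.1 states that all connected equilibria are convex and that, for smooth coercive $g$ with $D^2g>0$, the minimizer is the only equilibrium of its volume. Theorem 5.2 concerns minimizers, and allows nonsmooth surface tensions and containers. The bound on horizontal sections is proved in the appendix.

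## 2. EQUILIBRIA OF REVOLUTION – GENERAL RESULTS FOR CONVEX POTENTIALS

Throughout we assume (1.3) and write $H=\mu-g$. We regard $H$ also as a function of $(r,z)$. It is concave, hence locally Lipschitz, and nonincreasing in $r\ge0$.

### 2.1. Symmetry.

We first apply the method of moving planes, as in [1, 15].

**Lemma 2.1.** *Let $E$ be an equilibrium with connected boundary. Then a horizontal translate of $E$ is an equilibrium that is invariant under rotations about the $z$-axis, and its outer normal has positive radial component off the axis. If $g$ is strictly convex, no translation is needed.*

*Proof.* Fix a horizontal unit vector $e$. Move the plane $\{x\cdot e=c\}$ from $c=+\infty$ to the first position $c_+$ at which it meets $\partial E$ orthogonally or the reflected cap touches $\partial E$ from inside. Define $c_-$ in the same way, starting from $-\infty$. The barycenter of $E$ lies between the two planes, and $c_-\le c_+$. Replacing $e$ by $-e$ if necessary, we may assume that $c_+\ge0$.

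Reflection then brings the cap closer to the axis, and it preserves $\phi$. Hence the reflected cap satisfies $\kappa_\phi\le H$. The strong maximum principle and Hopf's lemma show that $E$ is symmetric about the critical plane. By the choice of $c_+$, we have $\nu_E\cdot e>0$ on the open cap.

Since $e$ is arbitrary, $E$ is a body of revolution about the vertical line through its barycenter $(\bar x',\bar z)$, and the normal has the stated sign. Suppose that $\bar x'\neq0$. By (1.2), $g$ is constant on each parallel circle of $\partial E$. If the circle has radius $\rho$ and height $z$, the convex nondecreasing function $g(\cdot,z)$ is constant on an interval with right endpoint $|\bar x'|+\rho$, and so on $[0,|\bar x'|+\rho]$. Thus centering $E$ preserves (1.2). This case cannot occur if $g$ is strictly convex. $\square$

### 2.2. The meridian equation.

In the $(r,z)$ plane set

$$\tau(\theta)=(\cos\theta,\sin\theta),\qquad \nu(\theta)=(\sin\theta,-\cos\theta),\qquad (p(\theta),q(\theta))=D\phi(\nu(\theta)).$$

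By (1.4), $(p',q')=a\tau$ for a smooth function $a(\theta)>0$. By symmetry, $p(0)=p(\pi)=0$. Thus $p$ is positive on $(0,\pi)$, increasing on $[0,\pi/2]$ and decreasing on $[\pi/2,\pi]$.

Let $X(s)=(r(s),z(s))$ be a meridian parametrized by arclength, with outer normal $\nu(\theta(s))$. The anisotropic principal curvatures are $a\dot\theta$ and $p/r$, so that (1.2) becomes

$$\dot X=\tau(\theta),\qquad a(\theta)\dot\theta=w:=\omega_\theta(X),\qquad\text{where}\quad \omega_\theta(r,z):=H(r,z)-\frac{p(\theta)}r.\tag{2.1}$$

For fixed $\theta\in[0,\pi]$, the function $\omega_\theta$ is concave on $\{r>0\}$. Solutions of (2.1) satisfy

$$\dot p=w\cos\theta,\qquad \frac{d}{ds}(rp)=rH\dot r.\tag{2.2}$$

The meridian of the equilibrium in Lemma 2.1 starts on the axis with $\theta=0$, ends on the axis with $\theta=\pi$, and has $0<\theta<\pi$ in between.

By (2.2), a solution leaving the axis at height $b$ with $\theta=0$ is locally a graph satisfying

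$$p(r)=r\int_0^1 t\,H(tr,z(tr))\,dt,\qquad z(r)=b+\int_0^r\sigma(p(t))\,dt,\tag{2.3}$$

where the smooth function $\sigma$ is defined near $0$ by $\sigma(p(\theta))=\tan\theta$. The contraction principle gives a unique solution on a short interval $[0,r_0]$, which we continue by (2.1). We call it the *lower shot* from $b$. *Upper shots*, which end on the axis with $\theta=\pi$, are defined in the same way.

We will use the following consequences of this construction.

- At the axis, $w$ tends to $H(0,b)/2$.
- On compact arcs, including the endpoint on the axis, $X,\theta,w$ depend continuously on $b$ and on $H$, for locally uniform convergence of concave functions.
- If $H$ is smooth, the dependence on $b$ is smooth. For small $r_0$ we have $\partial_bz>0$, so that the shots locally foliate a neighborhood of the axis.

Notice also that

$$H(0,b)>0\quad\text{if the shot has }0<\theta<\pi\text{ near its endpoint }(0,b).\tag{2.4}$$

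Indeed, suppose that $H(0,b)\le0$ for such a lower shot. Then $H\le C(z-b)$ along it, and (2.3) gives $dz/dr\le C(z-b)$. This forces $z\equiv b$, a contradiction. The argument for upper shots is the same.

### 2.3. Inflection points.

The next lemma is a one-dimensional form of the constant rank principle [7].

**Lemma 2.2.** *Suppose that a solution of (2.1) has $w>0$ just before $s_1$ and $w(s_1)=0$. Set $X_1=X(s_1)$ and $\theta_1=\theta(s_1)$, and assume that $r(s_1)>0$ and $\theta_1\in(0,\pi]$. Then $\theta_1<\pi$, $w<0$ just after $s_1$, and*

$$\omega_{\theta_1}\big(X_1+t\tau(\theta_1)\big)<0\tag{2.5}$$

*for every $t>0$ for which this point lies in $\{r>0\}$.*

*Proof.* Let $\gamma(t)$ be the left-hand side of (2.5). It is concave and $\gamma(0)=0$. Suppose that $\gamma(t)\le0$ for $t<0$. For $s<s_1$ close to $s_1$, the monotonicity of $\theta$ gives

$$|X(s)-X_1-(s-s_1)\tau(\theta_1)|\le(s_1-s)(\theta_1-\theta(s)).$$

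Hence $\dot\theta\le C(\theta_1-\theta)$, and Gronwall's inequality yields $\theta\equiv\theta_1$ just before $s_1$. This contradicts $w>0$.

Thus $\gamma$ is positive at some negative $t$, and by concavity $\gamma(t)\le-ct$ for $t>0$, with $c>0$. This proves (2.5). It also excludes $\theta_1=\pi$, since in that case $\gamma(t)=H(r(s_1)-t,z(s_1))$ is nondecreasing. Finally, $\dot\theta(s_1)=0$ implies $w(s)=\gamma(s-s_1)+o(s-s_1)$. $\square$

## 3. STABILITY OF CONVEX EQUILIBRIA

In this section and the next we assume in addition that

$$g\in C^\infty(\mathbb R^3),\qquad D^2g>0,\qquad g(x)\to+\infty\ \text{ as }|x|\to\infty.\tag{3.1}$$

Then $D^2\omega_\theta<0$ for $\theta\in[0,\pi]$. Differentiating (2.1), we find that

$$w=0\ \Rightarrow\ \dot w=\partial_\tau\omega_\theta,\qquad\qquad w=\dot w=0\ \Rightarrow\ \ddot w=D^2\omega_\theta(\tau,\tau)<0.\tag{3.2}$$

In particular, *$w>0$ at every interior point at which a solution lies locally on the inner side of its tangent line*. Indeed, at such a point $w\ge0$, and $w=0$ would require $\dot w=0$ and $\ddot w\ge0$.

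Let $K$ be a convex equilibrium of revolution with positive Gauss curvature. Its one-homogeneous support function $h_K$ is smooth away from the origin and solves

$$\mathcal M[h]:=H(Dh)-\operatorname{tr}\big(D^2\phi\,(D^2h)^{-1}\big)=0\qquad\text{on }S^2,\tag{3.3}$$

where the matrices act on $\nu^\perp$. On jets with $D^2h>0$, the operator $\mathcal M$ is concave and is increasing in $D^2h$. This is the inverse convexity structure used in [3].

Let $\mathcal L$ be the linearization of $\mathcal M$ at $h_K$. We identify $\partial K$ with $S^2$ through the Gauss map. The second variation of $\mathcal E-\mu|\cdot|$ with normal velocity $f$ is then

$$Q(f)=-\int_{\partial K}f\,\mathcal Lf\,d\mathcal H^2.$$

We only consider axisymmetric $f$. We denote by $\lambda_1<\lambda_2<\dots$ the eigenvalues of $-\mathcal L$ in this class, and we call $K$ *stable at fixed pressure* if $\lambda_1\ge0$.

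**Proposition 3.1.** *We have $Q(f)>0$ for every smooth axisymmetric $f\not\equiv0$ with $\int_{\partial K}f=0$. In particular, $\lambda_2>0$.*

The proof rests on an estimate for the mean of $H$ over a horizontal disc,

$$\bar H(r,z):=2\int_0^1t\,H(tr,z)\,dt.$$

**Proposition 3.2.** *At every point of the meridian of $K$ off the axis,*

$$\bar H\ge\frac32\,\frac pr.\tag{3.4}$$

We postpone its proof to the Appendix. We combine it with the triangular volume-preserving map of Knothe [13]. The use of mass transport to exploit the convexity of $g$ goes back to McCann [14].

**Lemma 3.3.** *Let $F$ be a smooth convex body of revolution about the $z$-axis, with positive Gauss curvature and $|F|=|K|$. For $0<v<|K|/\pi$, let $r(v),z(v)$ be the radius and height of the horizontal section of $K$ having volume $\pi v$ below it. Define $R(v),Z(v)$ in the same way for $F$, and set*

$$\rho=R/r,\qquad \Psi(x',z(v))=(\rho(v)x',Z(v)).$$

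*If $\frac12\le\rho\le2$, and $D^2g\ge 2c>0$ on a ball containing $K\cup F$, then*

$$\mathcal E(F)-\mathcal E(K)\ge c\int_K|\Psi(x)-x|^2\,dx.\tag{3.5}$$

*Proof.* We have $z_v=r^{-2}$ and $Z_v=R^{-2}$, and $\Psi$ is a volume-preserving map of $K$ onto $F$. Below, $p,q,w,H,\bar H$ are evaluated on the meridian of $K$. We write $k=p/r$, so that $H=w+k$. Note that $q_vr^2=dq/dz=w$.

We use the inequality $\phi(\xi)\ge(p,q)\cdot\xi$ and integrate by parts. This shows that the surface energy of $F$ is at least

$$\pi\int\Big(\frac{2p}R-q\,(R^2)_v\Big)dv=\pi\int\Big(\frac{2k}\rho+w\rho^2\Big)dv,\tag{3.6}$$

with equality for $F=K$.

By the convexity of $g$,

$$\int_Fg-\int_Kg\ge-\pi\int\big(r\bar H_r(\rho-1)+\bar H_z(Z-z)\big)\,dv+c\int_K|\Psi-x|^2.\tag{3.7}$$

Here $r\bar H_r=2(H-\bar H)$. Moreover, the function

$$\Theta:=2rp-r^2\bar H=r^2(2k-\bar H)$$

vanishes at both poles, and (2.2) gives $\Theta_v=-\bar H_z$. Therefore

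$$-\int\bar H_z(Z-z)\,dv=\int(\bar H-2k)(\rho^{-2}-1)\,dv.$$

Collecting terms, we obtain

$$\mathcal E(F)-\mathcal E(K)\ge\pi\int(\rho-1)^2\left[w+\frac{(2\rho+1)\bar H-2(\rho+1)k}{\rho^2}\right]dv+c\int_K|\Psi-x|^2.$$

By (3.4), the numerator in the bracket is at least $(\rho-\frac12)k\ge0$. $\square$

*Proof of Proposition 3.1.* Let $F_\varepsilon$ have support function $h_K+\varepsilon f+c_\varepsilon$ on $S^2$, where $c_\varepsilon=O(\varepsilon^2)$ is chosen so that $|F_\varepsilon|=|K|$. The corresponding ratios $\rho$ tend to $1$ uniformly. Near a pole this follows from $C^2$ convergence, since there $v\sim\kappa r^4/4$, where $\kappa>0$ is the curvature at the pole.

Let $\eta$ be a Lipschitz extension of $f$ from $\partial K$ to $\mathbb R^3$. By (3.5) and the Cauchy–Schwarz inequality, there is $c'>0$ such that

$$\frac{\varepsilon^2}2Q(f)+o(\varepsilon^2)\ge c'\Big(\int_{F_\varepsilon}\eta-\int_K\eta\Big)^2=c'\varepsilon^2\Big(\int_{\partial K}f^2\Big)^2+o(\varepsilon^2).$$

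Thus $Q(f)>0$. Applying this to a combination of the first two eigenfunctions with mean zero gives $\lambda_2>0$. $\square$

We will also need the fact that an equilibrium that is stable at fixed pressure contains all other solutions with the same $\mu$. The following version is a variant of the two-point function arguments of [9, 6].

**Lemma 3.4.** *Assume that $K$ is stable at fixed pressure, and let $S\subset\mathbb R^3$ be compact. Suppose that, whenever a linear function has a unique maximum point $y$ on $S$, the set $S$ contains a smooth piece of surface with $y$ in its interior that has positive principal curvatures and satisfies $\kappa_\phi=H$. Then $S\subset\overline K$.*

*Proof.* Let $\psi>0$ be the first eigenfunction, extended one-homogeneously, so that $\mathcal L\psi\le0$. If the conclusion fails, then

$$c:=\max_{S^2}\frac{h_S-h_K}{\psi}>0.$$

Let the maximum be attained at $\nu$. Every maximum point $y$ of $x\cdot\nu$ on $S$ equals $D(h_K+c\psi)(\nu)$, so there is only one.

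The piece of surface through $y$ has a smooth local support function $h$, which solves (3.3) and touches $h_K+c\psi$ from below at $\nu$. Hence, at $\nu$,

$$0=\mathcal M[h]\le\mathcal M[h_K+c\psi]<\mathcal M[h_K]+c\,\mathcal L\psi\le0.$$

The strict inequality holds because $H$ is strictly concave and $D\psi\cdot\nu=\psi\neq0$. This is a contradiction. $\square$

## 4. SHOOTING FROM THE AXIS

We keep assumption (3.1) and fix $\mu$.

### 4.1. Three types of shots.

Suppose that $H(0,b)>0$. Follow the lower shot from $b$ as long as $r>0$, $w>0$ and $\theta<\pi$. We call the closure of this arc the *convex part* of the shot. It lies in the bounded set $\{H\ge0\}$, so it has finite length. On it we use $\theta$ as a parameter, and we write $h_b(\theta)=X\cdot\nu(\theta)$, so that

$$X=h_b\,\nu+h_b'\,\tau.\tag{4.1}$$

At the end of the convex part exactly one of the following occurs.

- *The shot folds:* $r>0$ and $w=0$. By Lemma 2.2, $\theta<\pi$ and $w$ becomes negative.
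- *The shot turns over:* $r>0$, $w>0$ and $\theta=\pi$.
- *The shot closes:* $r=0$.

Each of the first two cases is an open condition on $b$. In the third case, $0\le p\le rH$ forces $\theta\to\pi$, and by (2.2) the curve is also an upper shot. By (2.4) and elliptic regularity, it is the meridian of a smooth convex equilibrium with positive Gauss curvature.

**Lemma 4.1.** *Suppose that the lower shot from $b$ closes, and that the resulting equilibrium $K$ has $\lambda_1<0$. Then for small $\varepsilon>0$ the lower shot from $b-\varepsilon$ does not fold.*

*Proof.* **Step 1.** Let $(0,b^+)$ be the upper pole of $K$, and let $h^+_\delta$ be the support function of the upper shot ending at height $b^++\delta$. On $(0,\pi)$ define

$$J_-=\partial_\varepsilon h_{b-\varepsilon}\big|_{\varepsilon=0},\qquad J_+=\partial_\delta h^+_\delta\big|_{\delta=0}.$$

Both solve $\mathcal LJ=0$. By (2.3), $J_-$ is Lipschitz near $0$ with $J_-(0)=1$, and $J_+$ is Lipschitz near $\pi$ with $J_+(\pi)=1$.

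In the variable $\theta$ we have $\mathcal M[h]=\omega_\theta(h\nu+h'\tau)-a/(h''+h)$. Set $N=rw$. By (2.2), $N'=(ra/w)\,\partial_\tau\omega_\theta$, and hence

$$\frac{ra}w\,\mathcal Lf=(Nf')'+Vf,\qquad V=N+\frac{ra}{w}\,\partial_\nu\omega_\theta.$$

We claim that the constant

$$W:=N(J_-'J_+-J_-J_+')$$

is negative.

First, $J_-$ has a zero. Otherwise, let $\psi>0$ be the first eigenfunction. Since $\lambda_1<0$, the function $N(\psi'J_--\psi J_-')$ increases strictly from $0$. As $N\le C(\pi-\theta)$, we get $(J_-/\psi)'\le-c/(\pi-\theta)$ near $\pi$, which contradicts $J_->0$.

Let $\theta_-$ be the first zero of $J_-$. Suppose that $J_+$ vanishes at some $\theta_+\ge\theta_-$. Then $Q$ vanishes on the two-dimensional space spanned by $J_-\chi_{[0,\theta_-]}$ and $J_+\chi_{[\theta_+,\pi]}$, contrary to $\lambda_2>0$. Hence $J_+(\theta_-)>0$, and evaluating $W$ at $\theta_-$ proves the claim.

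**Step 2.** The upper shots foliate a neighborhood $U$ of $(0,b^+)$ in $\{r\ge0\}$. Let $\hat p(X)$ be the value of $p$ on the leaf through $X$. Taking $U$ small, we have $H-\hat p/r>0$ in $U$.

Fix $\theta^*$ close to $\pi$, so that $J_+(\theta^*)>0$. Choose $\delta=\delta(\varepsilon)$ such that $h^+_\delta(\theta^*)=h_{b-\varepsilon}(\theta^*)$. Then

$$(h_{b-\varepsilon}-h^+_\delta)'(\theta^*)=\varepsilon\,\frac{W}{NJ_+}(\theta^*)+o(\varepsilon)<0.$$

By (4.1), the point of the lower shot with angle $\theta^*$ is obtained from the corresponding point of the leaf by a small displacement in the direction $-\tau(\theta^*)$. On the leaf, $\partial_\tau\hat p=w\cos\theta^*<0$. Consequently the lower shot satisfies

$$p(\theta)<\hat p(X)\tag{4.2}$$

at $\theta=\theta^*$.

By uniqueness for (2.1), inequality (4.2) persists as long as the shot remains in $U\cap\{r>0\}$ with $\theta^*\le\theta\le\pi$. It implies $w>H-\hat p/r>0$, so that $\theta$ keeps increasing. The shot therefore moves towards the axis with slope at most $|\tan\theta^*|$, and it cannot leave $U$ if $\theta^*$ was chosen close enough to $\pi$. Hence it does not fold. $\square$

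### 4.2. Common tangents.

Let $\Gamma$ be a compact arc of an upper shot, oriented so that it ends on the axis. Assume that

$$0<\theta<\pi\ \text{ on }\Gamma\text{ off the axis},\qquad w<0\ \text{ at the initial point of }\Gamma.\tag{4.3}$$

In particular $z$ increases along $\Gamma$, and $\theta_*:=\min_\Gamma\theta>0$.

A *bridge* from a folding lower shot to $\Gamma$ is a pair of points $x$, on the convex part of the shot, and $y\in\Gamma$, at which the two curves have the same angle $\theta$, and such that

$$y=x+L\tau(\theta)\ \text{ for some }L>0,\qquad w(y)\ge0.$$

For any bridge, (2.5) shows that $x$ is not the end of the convex part, so that $w(x)>0$. If $w(y)=0$, the concavity of $\omega_\theta$ and (3.2) then give $\dot w(y)<0$.

If $w(y)>0$ we call the bridge *regular*. A regular bridge persists when the starting height of the shot is varied slightly. Indeed, by (4.1), the difference of the two local support functions vanishes at $\theta$ with derivative $L\ne0$.

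For an arc $\Gamma'$ we write $h_{\Gamma'}(\theta)=\max_{y\in\Gamma'}y\cdot\nu(\theta)$.

**Lemma 4.2.** *Suppose that the lower shot from $b$ folds, and let $\bar x$ be a point of its convex part, with angle $\bar\theta>0$. Let $\Gamma'$ be a terminal subarc of $\Gamma$ whose initial point $y_0$ is higher than $\bar x$. If*

$$h_{\Gamma'}(\bar\theta)>h_b(\bar\theta),\qquad y_0\cdot\nu(\theta)<h_b(\theta)\quad\text{for }0\le\theta<\bar\theta,\tag{4.4}$$

*then the shot has a regular bridge to $\Gamma$. In particular, a shot that has a bridge also has a regular one.*

*Proof.* Since $h_{\Gamma'}(0)<h_b(0)$, the two functions agree at some $\theta\in(0,\bar\theta)$. Let $y\in\Gamma'$ attain $h_{\Gamma'}(\theta)$. By (4.4), $y\ne y_0$. Nor is $y$ the endpoint on the axis, where the tangent is horizontal. Thus $y$ is an interior point with angle $\theta$, and $w(y)>0$ by the observation following (3.2). The point $y$ lies on the tangent line of the shot at angle $\theta$, above the point of tangency. This gives a regular bridge.

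Now let $(\bar x,y_0)$ be a bridge with angle $\bar\theta$ and $w(y_0)=0$. Let $\Gamma'$ be the part of $\Gamma$ starting at $y_0$. Since $\dot w(y_0)<0$, the arc $\Gamma'$ passes to the outer side of the common tangent. This is the first inequality in (4.4). The second holds because $\tau(\bar\theta)\cdot\nu(\theta)<0$ for $0\le\theta<\bar\theta$. $\square$

**Proposition 4.3.** *No folding lower shot has a bridge to an arc $\Gamma$ satisfying (4.3).*

*Proof.* Suppose that the shot from $b_0$ has one. Let $[b_0,b_1)$ be the maximal interval of heights from which the lower shot folds. Then $b_1<\infty$ by (3.1).

**Step 1.** We claim that the shot from every $b\in[b_0,b_1)$ has a bridge to $\Gamma$. The set of such $b$ is relatively open by Lemma 4.2.

To see that it is relatively closed, pass to the limit in a sequence of bridges. We obtain points $x,y$ with a common angle $\theta\ge\theta_*$, and $y=x+L\tau(\theta)$ with $L\ge0$. The point $x$ lies on the convex part of the limiting shot, since $w<0$ immediately after that part. In particular $\theta<\pi$, and $w(y)\ge0$.

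If $L=0$, uniqueness for (2.1) shows that the portion of $\Gamma$ preceding $y$ lies in the convex part of the shot. This contradicts (4.3). So $L>0$, and the claim follows.

**Step 2.** We next show that $H(0,b_1)>0$. Otherwise $H(0,b_1)=0$, and $H(0,\cdot)$ is decreasing on $[b,\infty)$ for $b$ close to $b_1$. On the convex part of the shot from $b$ we then have

$$p\le rH\le C\,H(0,b)\to0\qquad\text{as }b\uparrow b_1.$$

By Step 1, however, this part reaches the angle $\theta_*$, and $p(\theta_*)>0$.

**Step 3.** Folding and turning over are open conditions, so the shot from $b_1$ closes. Let $K$ be the resulting equilibrium. The shots from just below $b_1$ fold, so Lemma 4.1 shows that $K$ is stable at fixed pressure.

Take a bridge $(x,y)$ for $b_0$. Let $S$ be obtained by rotating the shot from $b_0$ up to $x$, together with the part of $\Gamma$ from $y$ on. If a linear function attains its maximum over $S$ at $x$, then its derivative in the direction $\tau$ of the bridge is nonnegative. Hence it also attains its maximum at $y$. The same holds with $x$ and $y$ exchanged, and for their rotated copies.

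A unique maximum point is therefore a pole, or comes from an interior point of one of the two arcs. At such a point the principal curvatures are positive, by (2.4) and (3.2). Lemma 3.4 gives $S\subset\overline K$. This is impossible, because $S$ contains a point at height $b_0$, whereas the lowest point of $\overline K$ has height $b_1>b_0$. $\square$

## 5. APPLICATIONS TO DROPS AND CRYSTALS

We now return to general convex potentials.

**Theorem 5.1.** *Let $g:\mathbb R^3\to\mathbb R$ be convex, and assume (1.3) and (1.4).*

(1) *Every connected component of an equilibrium is a convex body of revolution whose boundary has positive Gauss curvature.*

(2) *If (3.1) holds, then for every $m>0$ there is exactly one equilibrium of volume $m$. It is convex, and it is the unique minimizer of $\mathcal E$ among sets of volume $m$.*

*Proof.* **Step 1.** Let $E$ be an equilibrium with connected boundary, centered as in Lemma 2.1. Let $X$ be its meridian and $b$ the height of its lower pole. By (2.4), the principal curvatures are positive at the poles. We claim that $w>0$ everywhere.

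Otherwise, let $s_1$ be the first zero of $w$. By Lemma 2.2, $w<0$ on some interval $(s_1,s_3]$, and $X(s_3)$ lies strictly on the outer side of the tangent line at $s_1$. Choose $\bar\theta<\theta(s_1)$ so close to $\theta(s_1)$ that

$$X(s_3)\cdot\nu(\bar\theta)>h_b(\bar\theta).$$

The initial arc is strictly convex, so we may then choose $s_2\in(s_1,s_3)$ so close to $s_1$ that

$$X(s_2)\cdot\nu(\theta)<h_b(\theta)\qquad\text{for all }\theta\in[0,\bar\theta].$$

The part $\Gamma$ of the meridian starting at $s_2$ satisfies (4.3). It also satisfies the hypotheses of Lemma 4.2, with $\Gamma'=\Gamma$.

Now replace $g$ by $g*\eta_\varepsilon+\varepsilon|x|^2$, where $\eta_\varepsilon$ is a radial mollifier. The new potential satisfies (1.3) and (3.1). Consider its lower and upper shots from the two poles of $E$, with the same $\mu$. All the inequalities above are strict. By continuous dependence, for small $\varepsilon$ the new lower shot folds, and the arc of the new upper shot corresponding to $\Gamma$ still satisfies (4.3) and the hypotheses of Lemma 4.2. Near the axis, the condition $0<\theta<\pi$ is preserved because $H>0$ at the poles. Lemma 4.2 now contradicts Proposition 4.3. This proves the claim, and hence (1) when $\partial E$ is connected.

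For an arbitrary equilibrium, apply this to the set enclosed by the outer boundary of a component. That set is convex and $H>0$ on its boundary, so $H>0$ throughout by concavity. The boundary of a cavity would contain a point with $\kappa_\phi<0$. Thus there are no cavities, and (1) follows.

**Step 2.** Assume (3.1). We show that each connected equilibrium lies on a smooth branch $(K_m,\mu(m))$, $0<m<\infty$, of convex equilibria with $|K_m|=m$.

We will only compare finitely many given equilibria at a time. We may therefore modify $g$ outside a large ball so that $0<c\le D^2g\le C$. After a vertical translation and the addition of a constant, $\min g=g(0)=0$. Then $0\le x\cdot\nabla g\le Cg$.

Linearize (3.3) and the volume constraint with respect to $(h,\mu)$. This gives the operator

$$(f,\dot\mu)\mapsto\Big(\mathcal Lf+\dot\mu,\ \int_{\partial K}f\Big).$$

On axisymmetric Hölder spaces it is Fredholm of index zero, and it is injective by Proposition 3.1. The implicit function theorem gives a locally unique branch parametrized by the volume.

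Along the branch, $\frac{d}{dm}\mathcal E(K_m)=\mu(m)$. The first variation under dilations gives

$$0<3m\mu(m)=2\int_{\partial K_m}\phi(\nu)+\int_{K_m}(3g+x\cdot\nabla g)\le C\,\mathcal E(K_m).$$

By Gronwall's inequality, $\mu(m)$ stays bounded while $m$ stays in a compact subset of $(0,\infty)$. Moreover $K_m\subset\{g\le\mu(m)\}$, and by (1.2) the principal curvatures lie in $[0,C\mu(m)]$. Schauder estimates give compactness, and the limits have positive Gauss curvature by (1). The branch therefore extends to all $m>0$. The same inclusion shows that $\mu(m)\to\infty$ as $m\to\infty$.

We also note that

$$\mu'(m)\ge0\quad\Longrightarrow\quad K_m\text{ is stable at fixed pressure}.\tag{5.1}$$

Indeed, $f=\partial_mh_{K_m}$ satisfies $\mathcal Lf=-\mu'(m)$ and $\int_{\partial K_m}f=1$. Thus $Q(f)=\mu'(m)$, and $f$ is $Q$-orthogonal to the functions of mean zero. Now (5.1) follows from Proposition 3.1.

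**Step 3.** Consider the branches through two connected equilibria, and fix $\bar\mu$ larger than both multipliers. Follow each branch in the direction of increasing volume until $\mu(m)$ first equals $\bar\mu$. By (5.1), both resulting bodies are stable at fixed pressure. By Lemma 3.4, each contains the other. Local uniqueness then shows that the branches coincide. Hence there is at most one connected equilibrium of each volume.

Suppose that an equilibrium has two distinct components. They are disjoint bodies $K_{m_0},K_{m_1}$, with $m_0<m_1$ and $\mu(m_0)=\mu(m_1)$. By Lemma 3.4 and (5.1), $\mu'(m_0)<0$. Let $m\in(m_0,m_1]$ be the first volume at which $\mu$ returns to the value $\mu(m_0)$. Then $\mu'(m)\ge0$, so $K_m$ contains both components. This gives $m\ge m_0+m_1$, a contradiction. Thus every equilibrium is connected.

Finally, for the original potential a minimizer exists for each volume. It is bounded, and in $\mathbb R^3$ its boundary is smooth; see [2, 9, 10]. It is therefore an equilibrium, and (2) follows. $\square$

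We conclude with the consequences for Almgren's question. We no longer require (1.4), and we allow $g$ to take the value $+\infty$, so that containers are included.

**Theorem 5.2.** *Let $\phi$ be any surface tension, and let $g:\mathbb R^3\to(-\infty,+\infty]$ be convex, lower semicontinuous and coercive. Assume (1.3), and let $m>0$ be a volume for which the infimum of $\mathcal E$ is finite.*

(1) *There is a minimizer of volume $m$ that is a convex body of revolution.*

(2) *If (1.4) holds and $g$ is finite and smooth, every minimizer is convex.*

(3) *If $g-c|x|^2$ is convex for some $c>0$, every minimizer is convex.*

*Proof.* For (1), choose axisymmetric surface tensions $\phi_j$ satisfying (1.4), with $|\phi_j-\phi|\le\phi/j$. The Lipschitz convex functions

$$g^j(x)=\inf_y\big(g(y)+j|x-y|\big)$$

increase to $g$. For large $j$ they satisfy $g^j\ge c|x|-C$, with $c>0$ and $C$ independent of $j$. Mollifying $g^j$ and adding $j^{-1}\sqrt{1+|x|^2}$, we obtain axisymmetric potentials $g_j$ satisfying (3.1), with $|g_j-g^j|\le2(1+|x|)/j$.

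Let $\mathcal E_j$ be the corresponding energies, and let $K_j$ be their convex minimizers of volume $m$, given by Theorem 5.1. Every set of finite energy has finite first moment, so

$$\limsup_j\mathcal E_j(K_j)\le\inf_{|E|=m}\mathcal E(E).$$

The convex bodies $K_j$ have fixed volume, bounded perimeter and bounded first moment. Hence they lie in a fixed ball, and a subsequence converges to a convex body of revolution $K$ of volume $m$. Lower semicontinuity of the surface energy and monotone convergence give $\mathcal E(K)\le\liminf_j\mathcal E_j(K_j)$. This proves (1).

Under the assumptions of (2), minimizers are equilibria as above. They are connected by the main theorem of [9], which applies to smooth uniformly elliptic surface tensions and smooth coercive convex potentials. Theorem 5.1(1) then applies.

For (3), let $F$ be a minimizer. Steiner symmetrization about a plane containing the axis does not increase the surface energy. It strictly decreases the potential energy unless it leaves $F$ unchanged. Hence $F$ is axisymmetric.

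Given $\delta>0$, choose an axisymmetric $\eta\in C_c^\infty(\mathbb R^3)$ with $\|\eta-\chi_F\|_{L^1}<\delta$. For small $\varepsilon>0$ the potential $g-\varepsilon\eta$ is convex, so by (1) it admits a convex minimizer $K$ of volume $m$. The minimality of $F$ and of $K$ gives $\int_K\eta\ge\int_F\eta$, and so $|K\cap F|\ge m-2\delta$. Thus $F$ is an $L^1$ limit of convex sets, and is convex up to a null set. $\square$

**Remark 5.3.** Outside cases (2) and (3), we do not exclude that a nonconvex set has the same energy as the convex minimizer. The argument uses the dimension through the constant in (3.4), which is large enough to compensate for the possibly positive quantity $\Theta$ in Lemma 3.3.

## APPENDIX A. AN INEQUALITY FOR HORIZONTAL SECTIONS

Here we prove the estimate used in Lemma 3.3.

*Proof of Proposition 3.2.* Reflecting $K$, $\phi$ and $g$ in a horizontal plane preserves all our assumptions. By this and by continuity, it suffices to consider a point $(r_0,z_0)$ of the meridian with angle $\theta_0\in(0,\pi/2)$. Write

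$$p_0=p(\theta_0),\qquad u(t)=\frac{r_0}{p_0}H(tr_0,z_0).$$

The function $u$ is concave and nonincreasing on $[0,1]$, and $u(1)\ge1$ because $w>0$.

**Step 1.** Let $(r_1,z_1)$ be the point of the meridian with $\theta=\pi/2$. Write the lower and upper halves of the meridian as graphs $z_-(t)$ and $z_+(t)$, for $0\le t\le r_1$. Integrating (2.2) from the two poles, we obtain

$$r_0p_0=\int_0^{r_0}t\,H(t,z_-(t))\,dt,\qquad r_1p_0\le r_1p(\pi/2)=\int_0^{r_1}t\,H(t,z_+(t))\,dt.\tag{A.1}$$

By convexity, $r_1\ge r_0$ and

$$0\le z_0-z_-(t)\le(r_0-t)\tan\theta_0\quad\text{for }t\le r_0,\qquad z_+(t)-z_0\ge z_1-z_0\ge(r_1-r_0)\tan\theta_0.\tag{A.2}$$

**Step 2.** We claim that

$$\alpha:=u(2/3)\ge\sqrt3.\tag{A.3}$$

The tangent plane to $H$ at $(2r_0/3,z_0)$ gives

$$H(r,z)\le\frac{p_0}{r_0}\alpha-\beta\Big(r-\frac23r_0\Big)-\gamma(z-z_0)$$

for some $\beta\ge0$ and $\gamma\in\mathbb R$. We insert this bound in (A.1). The term containing $\beta$ contributes zero to the first integral, and a nonpositive amount to the second.

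If $\gamma\le0$, the first identity in (A.1) gives $\alpha\ge2$, and (A.3) holds. If $\gamma>0$, set

$$\kappa=\frac{\gamma r_0^2\tan\theta_0}{p_0},\qquad y=\frac{r_1}{r_0}\ge1.$$

Then (A.1) and (A.2) give

$$2\le\alpha+\frac\kappa3,\qquad \frac2y+\kappa(y-1)\le\alpha.$$

In particular $\alpha>0$. We may assume that $d:=2-\alpha>0$. Then $\kappa\ge3d$, and therefore

$$2+2d\ge\frac2y+3dy\ge2\sqrt{6d}.$$

Squaring gives $d^2-4d+1\ge0$, that is, $\alpha^2\ge3$. This proves (A.3).

**Step 3.** By monotonicity, $u\ge\sqrt3$ on $[0,2/3]$. By concavity, $u(t)\ge(3-3t)\sqrt3+(3t-2)$ on $[2/3,1]$. Since $\int_{2/3}^12t(3t-2)\,dt=8/27$, we conclude that

$$\frac{r_0}{p_0}\bar H(r_0,z_0)=2\int_0^1t\,u(t)\,dt\ge\frac{19\sqrt3+8}{27}>\frac32.\qquad\square$$
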